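\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\z}{\mathbf z}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm o_{\P}}
\newcommand{\Op}{\mathrm O_{\P}}
\newcommand{\dto}{\xrightarrow{\mathrm d}}
\newcommand{\Qsn}{Q^{\mathrm{SN}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\title{Self-normalized diagnostic checking of weak VARMA models with a growing number of residual autocorrelations}
\author{Claude}
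\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boubacar Ma\"inassara and Saussereau introduced a self-normalized portmanteau statistic for VARMA models with uncorrelated but dependent errors, and obtained its null distribution for a fixed number $m$ of lags. We prove that the same statistic and the same critical values are valid uniformly over $1\le m\le n^\kappa$. Here $\kappa<\min\{1/3,\nu/(2+\nu)\}$, and the noise has $4+2\nu$ moments and a sufficiently fast polynomial mixing rate. A rank condition on the model is needed for bounded $m$, but not when $m\to\infty$. In the latter case the statistic, built from $K$ autocorrelations, is asymptotically normal with centre $4K^2$ and standard deviation $8K^{3/2}$, and the test detects residual correlation at any lag.
\end{abstract}

\section{Introduction}

A fitted vector autoregressive moving-average (VARMA) model is usually checked through its first $m$ residual autocorrelations. Longer series invite larger values of $m$, and an omitted correlation at an unknown lag is sure to be examined only if $m$ grows with the sample size $n$. This calls for critical values that are valid for small and large $m$ alike.

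Let $X=(X_t)_{t\in\mathbb Z}$ be a stationary $d$-dimensional process such that
\begin{equation}\label{varma}
X_t-\sum_{i=1}^pA_i(\vt_0)X_{t-i}=e_t-\sum_{i=1}^qB_i(\vt_0)e_{t-i}.
\end{equation}
The $e_t$ are centred and uncorrelated but need not be independent, so \eqref{varma} is a \emph{weak} VARMA model.

The tests of \citet{bp} and \citet{hosking} were designed for independent errors. With weak errors and fixed $m$, their limits depend on the law of the noise (see \citealp{frz,bm}). Building on \citet{kvb} and \citet{lobato}, \citet{bms} removed this dependence with a random normalization matrix. Their main result (Theorem 2 there) gives, for fixed $m$, the limit $\U_{md^2}$ for their statistic $\Qsn_m$, where
\[
\U_K=B_K(1)'V_K^{-1}B_K(1),\qquad V_K=\int_0^1\{B_K(s)-sB_K(1)\}\{B_K(s)-sB_K(1)\}'ds,
\]
and $B_K(\cdot)$ is a $K$-dimensional Brownian motion. The extensions to seasonal and fractional models \citep{bia,bes} and the $F$ test of \citet{ws} also keep $m$ fixed.

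For growing $m$, the closest result is due to \citet{shao}, who extended the work of \citet{hong} to univariate weak ARMA models. He showed that Box--Pierce type statistics are asymptotically normal when $\log n\ll m\ll n^{1/2}$, under eight moments and geometric moment contraction. His upper limit on $m$ exceeds ours, but his critical values are not valid for bounded $m$. Self-normalization has been used in growing or infinite dimension by \citet{wshao} and \citet{zs1,zs2}. These authors first reduce the data to a scalar process, through a $U$-statistic or by splitting the sample. To our knowledge, the statistic with a full normalization matrix has not been analysed in growing dimension, even for an observed noise.

This paper makes two main contributions. First, we show that
\[
\max_{1\le m\le n^\kappa}\ \sup_x\big|\P(\Qsn_m\le x)-\P(\U_{md^2}\le x)\big|\longrightarrow0 .
\]
The moment assumption is that of \citet{bms}, and six moments allow every $\kappa<1/3$. The price is a faster, still polynomial, mixing rate. We also give explicit non-degeneracy conditions, and an example in which the fixed-$m$ limit is different because one of them fails. Second, we find the limit law of $\U_K$ as $K\to\infty$. It provides critical values beyond the table of \citet{lobato}, which stops at $K=20$.

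Two difficulties arise. The statistic must be approximated with relative error $\mathrm o(K^{-1/2})$, although it inverts a $K\times K$ matrix built from vectors whose dependence range grows with $K$. Moreover, estimation makes the covariance matrix of the residual autocovariances nearly singular for large $m$, as \citet{bp} already noted. We address the first point by writing the reciprocal of the statistic as an entry of the inverse of a matrix that is affine in the data. We address the second by placing $\Qsn_m$ between two well-conditioned statistics.

Section \ref{model} states the assumptions and Section \ref{results} the results. Section \ref{numerical} contains a numerical illustration. All proofs are in Appendix \ref{proofs}.

\section{Parametrization and assumptions}\label{model}

We work with the reduced form \eqref{varma}, which covers structural models after reparametrization. Put $A_\vt(z)=I_d-\sum_iA_i(\vt)z^i$ and $B_\vt(z)=I_d-\sum_iB_i(\vt)z^i$. With $L$ the backshift operator, let $e_t(\vt)=B_\vt^{-1}(L)A_\vt(L)X_t$. A tilde, as in $\tilde e_t(\vt)$, means that $X_t$ is replaced by $0$ for $t\le0$. An omitted argument is $\vt_0$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_s$ for the $L^s$ norm.

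\begin{itemize}
\item[\bf(A1)] $\Theta\subset\R^{k_0}$ is compact and $\vt_0$ is an interior point. The maps $A_i,B_i$ are three times continuously differentiable, and $\varpi_\vt(z):=\det A_\vt(z)\det B_\vt(z)\ne0$ for $|z|\le1$ and $\vt\in\Theta$.
\item[\bf(A2)] $e$ is a strictly stationary weak white noise with nonsingular variance $\Sigma$, and $\E|e_t|^{4+2\nu}<\infty$ for some $\nu>0$.
\item[\bf(A3)] $B_\vt^{-1}A_\vt\ne B_{\vt_0}^{-1}A_{\vt_0}$ for $\vt\neq\vt_0$, and $J=2\E\big(\frac{\partial e_t'}{\partial\vt}\Sigma^{-1}\frac{\partial e_t}{\partial\vt'}\big)$ is nonsingular.
\item[\bf(A4)] The strong mixing coefficients of $e$ satisfy $\alpha(k)=\mathrm O(k^{-\beta})$.
\end{itemize}

The quasi-maximum likelihood estimator $(\hat\vt,\hat\Sigma)$ minimizes $\log\det S+n^{-1}\sum_{t=1}^n\tilde e_t(\vt)'S^{-1}\tilde e_t(\vt)$ over $\vt\in\Theta$ and $S>0$. Set $\hat e_t=\tilde e_t(\hat\vt)$ and
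\[
\Upsilon_t=2\frac{\partial e_t'}{\partial\vt}\Sigma^{-1}e_t,\qquad
\hat\Upsilon_t=2\frac{\partial\tilde e_t'(\hat\vt)}{\partial\vt}\hat\Sigma^{-1}\hat e_t,\qquad
\hat J=\frac2n\sum_{t=1}^n\frac{\partial\tilde e_t'(\hat\vt)}{\partial\vt}\hat\Sigma^{-1}\frac{\partial\tilde e_t(\hat\vt)}{\partial\vt'}.
\]
For $\beta>1+2/\nu$, the results of \citet{bf} give
\begin{equation}\label{qmle}
\hat\vt-\vt_0=\Op(n^{-1/2}),\qquad\hat\Sigma=\Sigma+\op(1),\qquad\hat J=J+\op(1).
\end{equation}

The proof of \citet{bms} inverts an asymptotic covariance matrix. The next two conditions, on the noise and on the model, ensure that it is invertible. Let $Z_t=(e_{t-h}\otimes e_t)_{h\ge1}$ and $\Omega=\sum_{k\in\mathbb Z}\E Z_0Z_k'$. For large $\beta$, $\Omega$ is a bounded operator on $\ell^2$ (Lemma \ref{cov}).
\begin{itemize}
\item[\bf(A5)] $\Omega$ is injective on $\ell^2$.
\end{itemize}
With $\partial_l=\partial/\partial\vt_l$, we have $\partial_le_t(\vt)=\lambda_{l,\vt}(L)e_t(\vt)$, where
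\begin{equation}\label{lambda}
\lambda_{l,\vt}=B_\vt^{-1}(\partial_lA_\vt)A_\vt^{-1}B_\vt-B_\vt^{-1}\partial_lB_\vt,\qquad\lambda_{l,\vt}(0)=0 .
\end{equation}
The following rank condition is used only for bounded $m$.
\begin{itemize}
\item[\bf(R)] $\sum_lc_l\lambda_{l,\vt_0}(z)$ is a polynomial in $z$ only if $c=0$.
\end{itemize}
Sufficient conditions for (A5) and (R) are given in Section \ref{examples}.

\section{Main results}\label{results}

We start with the reference distribution.

\begin{theorem}\label{thU}
As $K\to\infty$, we have $\E\,\U_K=4K^2+\mathrm O(K)$ and
\[
\frac{\U_K-4K^2}{8K^{3/2}}\dto\mathcal N(0,1).
\]
\end{theorem}

\subsection{Multivariate ARMA models}

For $m\ge1$, let $\hat Z_t=(\hat e_{t-h}\otimes\hat e_t)_{h\le m}$, so that $\hat\Gamma_m=n^{-1}\sum_{t=1}^n\hat Z_t$ stacks the first $m$ residual autocovariances. Define
\[
\Phi_m=\E\Big(e_{t-h}\otimes\frac{\partial e_t}{\partial\vt'}\Big)_{h\le m},\quad
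\hat\Phi_m=\frac1n\sum_{t=1}^n\Big(\hat e_{t-h}\otimes\frac{\partial\tilde e_t(\hat\vt)}{\partial\vt'}\Big)_{h\le m},\quad
\hat Y_t=\hat Z_t-\hat\Phi_m\hat J^{-1}\hat\Upsilon_t .
\]
With $\hat S_t=\sum_{j=1}^t(\hat Y_j-\hat\Gamma_m)$, $\hat C=n^{-2}\sum_{t=1}^n\hat S_t\hat S_t'$ and $0/0=0$, put
\[
\Qsn_m=\sup_{v\in\R^{md^2}}\frac{n(v'\hat\Gamma_m)^2}{v'\hat Cv},\qquad
d_n(m)=\sup_x\big|\P(\Qsn_m\le x)-\P(\U_{md^2}\le x)\big|.
\]
When $\hat C$ is invertible, $\Qsn_m=n\hat\Gamma_m'\hat C^{-1}\hat\Gamma_m$. This is exactly the statistic of \citet{bms}, since the scale factors in its autocorrelation form cancel.

\begin{theorem}\label{main}
Let $0<\kappa<\min\{1/3,\nu/(2+\nu)\}$. There is a finite $\beta_0=\beta_0(\nu,\kappa)$ such that the following holds under \eqref{varma} and {\rm(A1)--(A5)} with $\beta\ge\beta_0$.
\begin{itemize}
\item[(i)] If $m=m_n\to\infty$, $m\le n^\kappa$ and $K=md^2$, then
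\[
\frac{\Qsn_m-4K^2}{8K^{3/2}}\dto\mathcal N(0,1)\qquad\text{and}\qquad d_n(m)\to0 .
\]
\item[(ii)] If {\rm(R)} also holds, then $\max_{1\le m\le n^\kappa}d_n(m)\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
A geometrically mixing noise satisfies {\rm(A4)} for every $\beta$. We have not optimized $\beta_0$, and we do not claim that the range of $\kappa$ is the largest possible. The theorem does not cover the Ljung--Box reweighting of $\Qsn_m$.
\end{remark}

Letting $m$ grow gives power against correlation at any lag.

\begin{theorem}\label{power}
Let $X$ be centred and strictly stationary, with finite fourth moments and absolutely summable cumulants of orders two and four. Suppose that {\rm(A1)} holds with a point $\vt_*$ in place of $\vt_0$, that $\hat\vt-\vt_*=\Op(n^{-1/2})$, and that $\hat J^{-1}$ and $\hat\Sigma^{-1}$ are $\Op(1)$. If $e_t(\vt_*)$ is not a white noise, $m\to\infty$ and $m=\mathrm o(n^{1/2})$, then $\Qsn_m/m^2\to\infty$ in probability. Hence the test based on the quantiles of $\U_{md^2}$ rejects with probability tending to one.
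\end{theorem}

\subsection{Examples}\label{examples}

\subsubsection{Martingale difference errors}
Condition (A5) holds if $e$ is a martingale difference sequence whose conditional variance $\Sigma_t$ is almost surely nonsingular, as for independent or GARCH errors. Indeed, identify $v\in\ell^2$ with a sequence of $d\times d$ matrices and put $u_t=\sum_hv_he_{t-h}$. Then $v'\Omega v=\E(u_t'\Sigma_tu_t)$ for finitely supported $v$, and $v'\Omega v\ge\E(u_t'\Sigma_tu_t)$ in general by Fatou's lemma. So $\Omega v=0$ forces $u_t=0$, hence $v=0$.

\subsubsection{Models with nonsingular leading coefficients}
Condition (R) holds if the coefficients of $z^p$ in $A_{\vt_0}$ and of $z^q$ in $B_{\vt_0}$ are nonsingular. In that case \eqref{lambda} is bounded as $z\to\infty$. If $\sum_lc_l\lambda_{l,\vt_0}$ is a polynomial, it is therefore zero, so $c'Jc=0$ and $c=0$. This covers univariate ARMA models of exact orders $(p,q)$.

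\subsubsection{A model with a singular normalization matrix}\label{singular}
Take $X_{1t}=\vt_0X_{2,t-1}+e_{1t}$ and $X_{2t}=e_{2t}$, with $\vt_0\ne0$ and independent standard Gaussian errors. Then $\partial\tilde e_t/\partial\vt=-(\hat e_{2,t-1},0)'$. Let $\hat v\neq0$ vanish outside its first block, and let that block represent the linear form $u\otimes w\mapsto-2u_2(1,0)\hat\Sigma^{-1}w$. We have $\hat v'\hat Z_t=\hat\Upsilon_t$ and $\hat v'\hat\Phi_m=\hat J$, so $\hat v'\hat Y_t=0$ for all $t$. Thus $\hat C$ is singular whenever $\hat\vt$ is interior.

For fixed $m$ the limit of $\Qsn_m$ is $\U_{4m-1}$ rather than $\U_{4m}$ (see Section \ref{fixed}). Hence (R) cannot be dropped from part (ii) of Theorem \ref{main}. Part (i) still applies.

\section{Numerical illustration}\label{numerical}

By Theorem \ref{thU}, $\frac12\sqrt K\log\{\U_K/(4K^2)\}$ is asymptotically standard normal. The table compares the resulting approximation of $\P(\U_K>x)$ with some $p$-values reported in the stock-index applications of \citet[arXiv version]{bms}. The approximation is close in the body of the distribution, and rough in the upper tail at $K=10$. We have not simulated the finite-sample level of the test.
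\begin{center}
\begin{tabular}{lcccccc}\hline
$K$&10&18&18&20&24&24\\
$x$&1425.52&669.439&1723.81&1403.02&1451.54&2323.05\\\hline
Reported&0.011&0.906&0.260&0.609&0.860&0.485\\
Approximation&0.022&0.919&0.273&0.616&0.871&0.492\\\hline
\end{tabular}
\end{center}

\appendix
\section{Proofs}\label{proofs}

The constants $c,C>0$ and $\varrho\in(0,1)$ do not depend on $n$, $m$ or $K$, and may change from line to line. We impose finitely many lower bounds on $\beta$, each depending only on $\nu$ and $\kappa$. Together they define $\beta_0$.

\subsection{Technical preliminaries}

\subsubsection{Gaussian matrices}
Let $\mathbf G$ be a $k\times k'$ standard Gaussian matrix and $s_{\min}(\mathbf G)$ its $k$th singular value. Propositions 10.1 and 10.4 of \citet{hmt} imply
\begin{align}
\E\|\mathbf G\,\mathrm{diag}(\omega)\|&\le\sqrt k\max_j|\omega_j|+|\omega|,\label{chevet}\\
\P\{s_{\min}(\mathbf G)\le\sqrt{k'}/(6t)\}&\le t^{-k}\qquad(t\ge1,\ k\ge4,\ k'\ge2k).\label{smin}
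\end{align}
We also use the Poincar\'e inequality $\Var F(\gamma)\le\E|\nabla F(\gamma)|^2$ for a standard Gaussian vector $\gamma$.

\subsubsection{Moment bounds for the noise}
The inequality of \citet{davydov} states that $|\mathrm{Cov}(U,V)|\le C\|U\|_s\|V\|_{s'}\alpha(g)^{1-1/s-1/s'}$ when $U$ depends on $(e_u)_{u\le t}$ and $V$ on $(e_u)_{u\ge t+g}$. A joint cumulant vanishes if its arguments split into two independent groups. Split the dates at their largest gap $g$ and apply Davydov's inequality to each moment in the cumulant. There are $\mathrm O((1+g)^{k-1})$ configurations with largest gap $g$. Hence, for $s>k$, $\beta(1-k/s)>k+1$ and real functions $\varphi_j$,
\begin{equation}\label{cum}
\sum_{t_2,\dots,t_k}(1+\max_j|t_j|)\,\big|\mathrm{cum}\big(\varphi_1(e_0),\varphi_2(e_{t_2}),\dots,\varphi_k(e_{t_k})\big)\big|\le C\prod_{j=1}^k\|\varphi_j(e_0)\|_s .
\end{equation}

\begin{lemma}\label{cov}
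{\rm(a)} Let $y,y^\circ$ be scalar linear filters of $e$ with absolutely summable coefficients. Then $\Var(\sum_ta_ty_{t-h}y^\circ_t)\le C\sum_ta_t^2$, uniformly in $h$.

{\rm(b)} $\sum_k(1+|k|)\|\E Z_0Z_k'\|<\infty$, and $cI\le\Omega\le CI$ under {\rm(A5)}.
\end{lemma}
\begin{proof}
(a) Each autocovariance of $(e_{i,t-h}e_{jt})_t$ is a fourth cumulant plus two products of covariances. These are absolutely summable, uniformly in $h\in\mathbb Z$. This proves the bound for coordinates of $e$, and Minkowski's inequality extends it to filters.

(b) Since $e$ is uncorrelated, the entries of $\E Z_0Z_k'-1_{\{k=0\}}I\otimes\Sigma\otimes\Sigma$ are fourth cumulants at dates $-h,0,k-h',k$. By \eqref{cum} they are summable over $(h,h',k)$ with weight $1+|k|$. So $\Omega$ is a compact perturbation of the invertible operator $I\otimes\Sigma\otimes\Sigma$. Being nonnegative and injective, it is bounded below.
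\end{proof}

Fix $\nu'\in(0,\nu)$ and $\eps>0$ such that
\begin{equation}\label{eps}
3\kappa+5\eps<1,\qquad\kappa(2+\nu')+2\eps<(1-3\eps)\nu'.
\end{equation}
For $1\le K=\mathrm O(n^\kappa)$, put $\ell=2\lceil Kn^\eps\rceil$ and $N=\lfloor n/\ell\rfloor$. Then $K^2/N=\mathrm O(n^{-4\eps})$.

\begin{lemma}\label{tail}
For an interval $I$ of at most $2\ell$ dates, let $s_I^2=n^{-1}\sum_{h=1}^{\ell/2}|\sum_{t\in I}e_{t-h}\otimes e_t|^2$. For each $c>0$, uniformly in $I$,
\[
NK\,\E\big(s_I^21_{\{Ks_I^2>cn^{-2\eps}\}}\big)=\mathrm O(n^{-\eps}).
\]
\end{lemma}
\begin{proof}
Let $\Lambda_I^4=(2\pi)^{-1}\int_0^{2\pi}|\sum_{t\in I}e_t\exp(\mathrm itu)|^4du$, and let $I'$ be $I$ extended by $\ell/2$ dates to the left. By Parseval's identity and the Cauchy--Schwarz inequality, $ns_I^2\le\max(\Lambda_I,\Lambda_{I'})^4$. Put $M^4=n^{1-3\eps}/K$. By \eqref{eps}, $\ell=\mathrm O(M^2)$ and $\ell=\mathrm O(M^{2\nu'})$. As $NK/n\le n^{-\eps}$, it suffices to show that
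\[
\E\big(\Lambda_I^41_{\{\Lambda_I^4>cn^\eps M^4\}}\big)=\mathrm O(1)\qquad\text{for }|I|\le3\ell .
\]
We have $\Lambda_I\le\Lambda'+\Lambda''$. Here $\Lambda'$ is built like $\Lambda_I$ from the centred version $e_t^M$ of $e_t1_{\{|e_t|\le M\}}$, and $\Lambda''=\sum_{t\in I}(u_t+\E u_t)$ with $u_t=|e_t|1_{\{|e_t|>M\}}$. The above expectation is at most
\[
16\,\E\big(\Lambda'^41_{\{16\Lambda'^4>cn^\eps M^4\}}\big)+16\,\E\Lambda''^4 .
\]
By \eqref{cum}, the real and imaginary coordinates of the truncated Fourier sum have $k$th cumulant at most $C\ell\|e_0^M\|_{k+1}^k\le C\ell M^{k-2}\le CM^k$ in modulus, for $k\ge2$. So $\E\Lambda'^k\le CM^k$ for a fixed even $k\ge4+4/\eps$, and the first term is $\mathrm O(M^4/n)=\mathrm O(1)$.

For $k\le4$ and $s=k(4+2\nu)/(4+2\nu')$ we have $\|u_t\|_s^k\le CM^{k-4-2\nu'}$. The $k$th cumulant of $\Lambda''$ is therefore $\mathrm O(M^{k-4})$, and $\E\Lambda''^4=\mathrm O(1)$.
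\end{proof}

\subsubsection{A variational form of the statistic}
For vectors $Y_1,\dots,Y_n$ with mean $\bar Y$, put
\[
S_t=\sum_{j\le t}(Y_j-\bar Y),\qquad\CC(Y)=\frac1{n^2}\sum_tS_tS_t',\qquad Q(Y)=\sup_v\frac{n(v'\bar Y)^2}{v'\CC(Y)v}.
\]
For every matrix $P$, random or not,
\begin{equation}\label{mono}
Q(PY)\le Q(Y).
\end{equation}
With probability tending to one, $\hat\vt$ is interior. Then $\sum_t\hat\Upsilon_t=0$ and $\Qsn_m=Q(\hat Y)$.

Given $K\ge1$, let $\HH$ be $\R^n$ with the Hilbert norm
\[
\|f\|^2=\frac1n\sum_tf_t^2+K^{-2}\mathcal E(f),\qquad\mathcal E(f)=n\sum_{t<n}(f_{t+1}-f_t)^2 .
\]
The constant vector $\one$ has norm one, and $\langle\one,f\rangle=\bar f$. Define the symmetric operator $D$ by $\langle Df,f\rangle=K^{-2}\mathcal E(f)$, and put
\begin{equation}\label{abel}
\xi_Yf=n^{-1/2}\sum_tf_tY_t=\sqrt n\,\bar f\,\bar Y-n^{-1/2}\sum_{t<n}(f_{t+1}-f_t)S_t .
\end{equation}
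Changing $K$ by a bounded factor changes $\|\xi_Y\|$ by a bounded factor.

The vectors $\mathbf c_0=\one$ and $\mathbf c_j(t)=\sqrt2\cos\{\pi j(t-\frac12)/n\}$, $1\le j<n$, diagonalize $\mathcal E$, with
$\mathcal E(\mathbf c_j)=\mu_{j,n}:=4n^2\sin^2(\pi j/2n)\in[4j^2,\pi^2j^2]$.
With $\omega_j=(1+\mu_{j,n}/K^2)^{-1/2}$, the vectors $\omega_j\mathbf c_j$ form an orthonormal basis of $\HH$, and $\sum_j\omega_j^2\le2K$. Hence $|f_t|\le2\sqrt K\|f\|$ and
\begin{equation}\label{crude}
\|\xi_Y\|\le\min\Big\{\Big(\sum_t|Y_t|^2\Big)^{1/2},\ 2\sqrt{K/n}\sum_t|Y_t|\Big\}.
\end{equation}
Suppose that $Y$ is centred, vanishes outside a set of $n'$ dates, and has coordinates satisfying the bound of Lemma \ref{cov}(a). Then
\begin{equation}\label{hs}
\E\|\xi_Y\|^2\le\sum_j\omega_j^2\,\E|\xi_Y\mathbf c_j|^2\le CK\dim(Y_t)\,n'/n .
\end{equation}
From \eqref{abel}, and from $\|f\|^2\le2\mathcal E(f)$ when $\bar f=0$, we also get
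\begin{equation}\label{compare}
n|\bar Y|^2\le\|\xi_Y\|^2,\qquad\|\CC(Y)\|\le2\|\xi_Y\|^2,\qquad\|\xi_Y^*v\|\le\big(\sqrt{Q(Y)}+K\big)\sqrt{v'\CC(Y)v},
\end{equation}
the last inequality holding when $Q(Y)<\infty$.

Now let $Y_t\in\R^K$ and consider the symmetric operator on $\HH\oplus\R^K$ given by
\[
H_Y=\begin{pmatrix}D&K^{-1/2}\xi_Y^*\\K^{-1/2}\xi_Y&0\end{pmatrix}.
\]
If $H_Y$ is invertible, then
\begin{equation}\label{resolvent}
\langle\one,H_Y^{-1}\one\rangle=K^2/Q(Y).
\end{equation}
Indeed, \eqref{abel} and the formula for a minimum-norm solution give $Q(Y)=\inf\{\mathcal E(u):\bar u=1,\ \xi_Yu=0\}$. Write $H_Y^{-1}\one=(f,v)$. Then $\xi_Yf=0$, and $\langle Df,u\rangle=\bar u$ for all $u\in\ker\xi_Y$. Thus $\bar u^2\le\bar f\langle Du,u\rangle$ on $\ker\xi_Y$, with equality at $u=f$. This proves \eqref{resolvent}.

\subsection{Proof of Theorem \ref{thU}}

We use the leave-one-out method of random matrix theory (see \citealp{bs}). By the Karhunen--Lo\`eve expansion of the Brownian bridge, $\U_K=\gamma_0'R\gamma_0$, where
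\[
R=V^{-1},\qquad V=\sum_{j\ge1}\gamma_j\gamma_j'/\mu_j,\qquad\mu_j=\pi^2j^2,
\]
and the $\gamma_j$ are independent $\mathcal N(0,I_K)$ vectors. Let $V_j$ be $V$ without its $j$th term. Put $R_j=V_j^{-1}\ge R$, $u_j=\gamma_j'R_j\gamma_j$ and $v_j=\gamma_j'R_j^2\gamma_j$. The Sherman--Morrison formula gives
\[
R\gamma_j=\frac{\mu_jR_j\gamma_j}{\mu_j+u_j},\qquad0\le\Tr R_j-\Tr R\le\|R_j\|,\qquad0\le\Tr R_j^2-\Tr R^2\le2\|R_j\|^2 .
\]
Expanding $\Tr(RV)$ and $\Tr(RVR)$ yields
\begin{equation}\label{ident}
K=\sum_j\frac{u_j}{\mu_j+u_j},\qquad\Tr R=\sum_j\frac{\mu_jv_j}{(\mu_j+u_j)^2}.
\end{equation}

\subsubsection{A priori bounds}
For fixed $s$ and large $K$, uniformly in $j$,
\begin{equation}\label{apriori}
\big\|\,\|R_j\|\,\big\|_s\le CK,\qquad\|u_j\|_s\le CK^2,\qquad\|v_j\|_s\le CK^3,\qquad\|1/u_j\|_s\le CK^{-2}.
\end{equation}
For the first bound, keep in $V_j$ only $2K$ terms with indices at most $2K+1$, and apply \eqref{smin}. The next two bounds follow from it. For the last, let $w$ be the normalized projection of $\gamma_j$ onto the orthogonal complement of $\{\gamma_i:1\le i\le K/2,\ i\ne j\}$. Then $1/u_j\le w'V_jw/(w'\gamma_j)^2$. The numerator equals $\sum_{i>K/2,\,i\ne j}(w'\gamma_i)^2/\mu_i$, which is $\mathrm O(1/K)$ in $L^{2s}$. The denominator is chi-squared with at least $K/2$ degrees of freedom.

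The gradient of $\Tr R$ with respect to $\gamma_j$ is $-2RR_j\gamma_j/(\mu_j+u_j)$. Its squared norm is at most $4\|R_j\|^3\min(1/u_j,u_j/\mu_j^2)$. The Efron--Stein and Poincar\'e inequalities give
\begin{equation}\label{vartr}
\Var(\Tr R)\le CK^3\sum_j\min(K^{-2},K^2j^{-4})\le CK^2 .
\end{equation}
Put $\tau=\E\Tr R$. Given $R_j$, the variable $u_j$ has mean $\Tr R_j$ and variance $2\Tr R_j^2$. Therefore $|\E u_j-\tau|\le CK$ and $\E(u_j-\tau)^2\le CK^3$. By \eqref{apriori}, $cK^2\le\tau\le CK^2$.

\subsubsection{Limit theorem}
We have
\[
\frac{u_j}{\mu_j+u_j}=\frac\tau{\mu_j+\tau}+\frac{\mu_j(u_j-\tau)}{(\mu_j+\tau)^2}-\frac{\mu_j(u_j-\tau)^2}{(\mu_j+\tau)^2(\mu_j+u_j)} .
\]
The expectations of the last two terms are bounded by $CK/(\mu_j+\tau)$ and $CK^3/(\mu_j+\tau)^2$, whose sums over $j$ are $\mathrm O(1)$. So \eqref{ident} gives
\[
K+\mathrm O(1)=\sum_j\frac\tau{\pi^2j^2+\tau}=\tfrac12\big(\sqrt\tau\coth\sqrt\tau-1\big).
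\]
Hence $\E\,\U_K=\tau=4K^2+\mathrm O(K)$, and $\Tr R=4K^2+\Op(K)$ by \eqref{vartr}.

Next, $\E|v_j-\Tr R^2|\le(2\E\Tr R_j^4)^{1/2}+2\E\|R_j\|^2\le CK^{5/2}$. Moreover,
\[
\E\Big|v_j\frac{(\mu_j+\tau)^2}{(\mu_j+u_j)^2}-v_j\Big|\le\|u_j-\tau\|_2\,\Big\|\frac{v_j}{u_j}\Big(2+\frac\tau{u_j}\Big)\Big\|_2\le CK^{5/2}.
\]
Let $s_K=\sum_j\mu_j/(\mu_j+\tau)^2\sim1/(4\sqrt\tau)\sim1/(8K)$. The second identity in \eqref{ident} gives $\E|\Tr R-s_K\Tr R^2|\le Cs_KK^{5/2}$. Therefore $\Tr R^2=32K^3\{1+\op(1)\}$.

Given $R$, the variable $\U_K$ is a weighted sum of independent $\chi_1^2$ variables with mean $\Tr R$ and variance $2\Tr R^2$. Since $\|R\|^2/\Tr R^2=\Op(1/K)$, Lyapunov's theorem completes the proof. \qed

\subsection{Gaussian comparison in growing dimension}

We call $Y_t=\A Z_t=\sum_{h\ge1}\A_h(e_{t-h}\otimes e_t)\in\R^K$ \emph{admissible} if $\A$ is deterministic, $cI_K\le\A\A'\le CI_K$, and $\|\A_h\|\le C\varrho^{h-K}$ for $h\ge K$.

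\begin{proposition}\label{prop}
Let $K\to\infty$ with $K=\mathrm O(n^\kappa)$. Let $Y$ be admissible, and let $\Delta$ be any random sequence with $\|\xi_\Delta\|=\op(1)$. Then
\[
\frac{Q(Y+\Delta)-4K^2}{8K^{3/2}}\dto\mathcal N(0,1),\qquad\|\CC(Y+\Delta)^{-1}\|=\Op(K).
\]
\end{proposition}

A sequence of random symmetric operators $H$ on $\HH\oplus\R^K$ has \emph{property} (P) if, for some $c>0$,
\[
\P\big(H\text{ has an eigenvalue in }[-c,c]\big)\to0\quad\text{and}\quad\sqrt K\big(\langle\one,H^{-1}\one\rangle-\tfrac14\big)\dto\mathcal N(0,\tfrac14).
\]
By the resolvent identity, (P) is preserved under perturbations of norm $\op(K^{-1/2})$. In view of \eqref{resolvent} and the last inequality in \eqref{compare}, it suffices to prove (P) for $H_Y$.

By \eqref{crude}, the terms with $h>\ell/2$ can be absorbed into $\Delta$. By Lemma \ref{cov}(b), we may then multiply $Y+\Delta$ by $(\A\Omega\A')^{-1/2}$, which leaves $Q$ unchanged. So we assume that $\A_h=0$ for $h>\ell/2$ and that $\A\Omega\A'=I_K$.

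The proof has five steps. It applies Lindeberg's replacement method to matrix functions, in the spirit of \citet{chatterjee}. See \citet{bvh} for general universality results for sums of independent matrices.

\subsubsection{The Gaussian case}
Let $G_1,\dots,G_n$ be independent $\mathcal N(0,I_K)$ vectors, independent of $e$. We show that $H_G$ has property (P). The vectors $\gamma_j=\xi_G\mathbf c_j$ are independent $\mathcal N(0,I_K)$, and $\xi=K^{-1/2}\xi_G$ has columns $K^{-1/2}\omega_j\gamma_j$ in the basis $(\omega_j\mathbf c_j)$. Note that $\omega_j\ge c$ for $j\le2K$. By \eqref{chevet}, \eqref{smin} and the Poincar\'e inequality, with probability tending to one,
\[
\|\xi\|\le C,\qquad\|\xi^*v\|\ge c|v|\ \text{ for all }v,\qquad|\xi f|\ge c\|f\|\ \text{ for }f\in\mathrm{span}(\mathbf c_j:j<\lfloor K/2\rfloor).
\]
Since $D\ge c$ on the span of the other $\mathbf c_j$, it follows that $\|f\|^2\le C(\langle Df,f\rangle+|\xi f|^2)$ on $\HH$.

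We now use the classical saddle-point estimate of \citet{brezzi}. If $H_G(f,v)=(a,b)$, then $|v|\le C(\|a\|+\|f\|)$ and
\[
\|f\|^2\le C\big(\langle f,a\rangle-b'v+|b|^2\big).
\]
These two inequalities give $\|f\|+|v|\le C(\|a\|+|b|)$, which is the required spectral gap.

The variational formula gives $Q(G)=\gamma_0'(V^{(n)})^{-1}\gamma_0$, with $V^{(n)}=\sum_{j=1}^{n-1}\gamma_j\gamma_j'/\mu_{j,n}$. Extend $(\gamma_j)$ to an infinite independent sequence. As $|1/\mu_{j,n}-1/\mu_j|\le Cn^{-2}$, we have $\E\|V^{(n)}-V\|\le CK/n$. By \eqref{apriori}, $Q(G)/\U_K=1+\Op(K^2/n)=1+\op(K^{-1/2})$. Theorem \ref{thU} and \eqref{resolvent} now give (P).

\subsubsection{Reduction to block sums}
Split $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_N$ with lengths in $[\ell,2\ell]$ and right endpoints $t_j$. Put $x_I=n^{-1/2}\sum_{t\in I}Y_t$, $x_j=x_{I_j}$ and $g_j=n^{-1/2}\sum_{t\in I_j}G_t$. Lemmas \ref{cov}(b) and \ref{tail} give, for $|I|\le2\ell$,
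\begin{gather}
\|\E x_Ix_I'\|\le C/N,\qquad NK\,\E\big(|x_I|^21_{\{K|x_I|^2>n^{-2\eps}\}}\big)\le Cn^{-\eps},\label{block}\\
\|\E x_jx_j'-\E g_jg_j'\|+\|\E x_jx_{j-1}'\|\le C/n .\label{match}
\end{gather}
The Gaussian sums also satisfy \eqref{block}, because $K^2/N=\mathrm O(n^{-4\eps})$.

The variables $Y_t$ in non-adjacent blocks depend on stretches of the noise at distance at least $\ell/2\ge n^\eps$. Each use of Davydov's inequality below is coordinatewise. It concerns a bounded function of the earlier blocks, and a later variable that is bounded, linear or quadratic in the $Y_t$. The total error is $\mathrm O(n^{C_0}\alpha(\ell/2)^{\nu/(2+\nu)})$ with an absolute constant $C_0$. This is $\mathrm O(n^{-3})$ for large $\beta$.

Define $\delta_j\in\HH$ by $\langle\delta_j,f\rangle=K^{-1/2}f_{t_j}$. For $t\in I_j$ we have $f_{t_j}^2\le2f_t^2+4\ell\sum_{s\in I_j,s<t_j}(f_{s+1}-f_s)^2$. Averaging over $t\in I_j$ and summing over $j$ gives the second of the bounds
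\begin{equation}\label{frame}
\|\delta_j\|\le2,\qquad\sum_j\langle\delta_j,f\rangle^2\le C(N/K)\|f\|^2 .
\end{equation}
For $\z=(z_1,\dots,z_N)\in(\R^K)^N$, let $H(\z)=(D\oplus0)+\sum_j(z_j\delta_j^*+\delta_jz_j^*)$. With $\mathbf x=(x_j)$ and $\mathbf g=(g_j)$, we claim that
\begin{equation}\label{discrete}
\|H_Y-H(\mathbf x)\|+\|H_G-H(\mathbf g)\|=\op(K^{-1/2}).
\end{equation}
For $t\in I_j$ put $\eta_t=n^{-1/2}\sum_{s\in I_j,s\le t}Y_s$. Summation by parts within each block gives
\[
\sqrt K\|H_Y-H(\mathbf x)\|\le K\Big\|\frac1n\sum_t\eta_t\eta_t'\Big\|^{1/2}.
\]
By \eqref{block}, the terms with $K|\eta_t|^2>1$ contribute $\op(1/N)$ to the average. The remaining part has a mean of norm $\mathrm O(1/N)$. Since $\E(|\eta_t|^41_{\{K|\eta_t|^2\le1\}})\le C/N$, Davydov's inequality bounds its variance in Frobenius norm by $C\ell/(nN)+\mathrm O(n^{-3})=\mathrm O(N^{-2})$. The right-hand side above is therefore $\Op(K/\sqrt N)=\op(1)$. The same argument applies to $G$, and \eqref{discrete} follows.

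Thus $H(\mathbf g)$ has property (P), and it remains to transfer (P) to $H(\mathbf x)$.

\subsubsection{Derivatives of the test functions}
Let $T=\log^3n$. We write $\lesssim$ for an inequality valid up to a constant times a fixed power of $T$. Put $U_t(\z)=\exp\{\mathrm itH(\z)\}$ and $\bar U_t=\E U_t(\mathbf g)$. Let $\phi$ be bounded with three bounded derivatives, and let $\varphi$ be bounded with $\varphi(-t)=\overline{\varphi(t)}$. We use three types of test functions:
\begin{align*}
&\text{(I)}&F&=\phi(\mathcal T),&\mathcal T&=\textstyle\int_{-T}^T\varphi(t)\Tr U_t\,dt;\\
&\text{(II)}&F&=\phi(\sqrt K\Psi),&\Psi&=\textstyle\int_{-T}^T\varphi(t)\langle\one,U_t\one\rangle\,dt-\frac14;\\
&\text{(III)}&F&=K|\Psi|^2,&\Psi&=\langle a,(U_t-\bar U_t)b\rangle .
\end{align*}
In (III), $a,b$ are unit vectors of $\HH$ and $|t|\le T$. In (I) and (II) we set $a=b=\one$.

Fix $i\le N$; terms with a block index below $1$ are omitted throughout. Let $\mathcal Y$ be a family of at most four vectors of $\R^K$, each regarded as a direction of differentiation in one of $z_{i-2},z_{i-1},z_i$. With $[u,v]^2=\int_{-T}^T|\langle u,U_s(\z)v\rangle|^2ds$, define
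\begin{gather*}
w=w_i(\z)=K^{-1/2}+\sum_{j=i-2}^i\big([a,\delta_j]+[b,\delta_j]\big),\qquad\sigma=\sum_{y\in\mathcal Y}|y|,\\
\zeta=\sum_{y\in\mathcal Y}\ \sum_{u\in\{a,b,\delta_{i-2},\delta_{i-1},\delta_i\}}[u,y],\qquad\chi=\sigma+\sqrt K\zeta .
\end{gather*}
For type (III) we add $|\Psi(\z)|$ to $w$. Note that $K^{-1/2}\le w\lesssim1$, $\zeta\lesssim\sigma$ and $w\sigma+\zeta\le w\chi$. We claim that the derivatives in directions from $\mathcal Y$ satisfy
\begin{equation}\label{deriv}
|\nabla^2F|\lesssim K\min(\sigma^2,w^2\chi^2),\qquad|\nabla^3F|\lesssim\sqrt K\,\sigma w^2\chi^2 .
\end{equation}

By Duhamel's formula, $\nabla^lU_t$ is $(\mathrm it)^l$ times an average of products $U_{ts_0}E_1U_{ts_1}\cdots E_lU_{ts_l}$. Each $E_k$ has the form $y\delta_j^*+\delta_jy^*$, and $(s_0,\dots,s_l)$ is uniform on the simplex, with marginal densities at most $l$. So $\nabla^l\Psi$ is a sum of integrals of products of $l+1$ factors $\langle u,U_sv\rangle$. By the Cauchy--Schwarz inequality, up to two chosen factors can be bounded by their brackets $[u,v]$, and the others by norms.

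Call a factor \emph{mixed} if exactly one of its two vectors belongs to $\mathcal Y$. The number of mixed factors has the parity of $l$. A mixed factor is controlled by $\zeta$. The first and last factors, when not mixed, are controlled by $w$. For $l=3$, either three factors are mixed, or exactly one is and some end factor is not. Hence
\begin{align*}
|\nabla\Psi|&\lesssim w\zeta\lesssim\min(\sigma,K^{-1/2}w\chi),\\
|\nabla^2\Psi|&\lesssim(w\sigma+\zeta)^2\lesssim\min(\sigma,w\chi)^2,\\
|\nabla^3\Psi|&\lesssim\zeta^2\sigma+w\zeta\sigma^2\le K^{-1/2}\sigma w\chi^2 .
\end{align*}
Likewise $\nabla^l\Tr U_t=\mathrm it\Tr(E_l\nabla^{l-1}U_t)$ is made of products of $l$ factors, at least one of which is mixed when $l$ is odd. Thus $|\nabla\mathcal T|\lesssim\zeta$, $|\nabla^2\mathcal T|\lesssim\sigma^2$ and $|\nabla^3\mathcal T|\lesssim\zeta\sigma^2$. The chain rule now gives \eqref{deriv}, using $K^{-1/2}\le w$ and, for type (III), $|\Psi|\le w$.

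Finally, $\|U_s(\z)-U_s(\tilde\z)\|\le2T\sum_j|z_j-\tilde z_j|$ for $|s|\le T$. Therefore
\begin{equation}\label{lip}
|w(\z)-w(\tilde\z)|\lesssim\sum_j|z_j-\tilde z_j|,\qquad|\zeta(\z)-\zeta(\tilde\z)|\lesssim\sigma\sum_j|z_j-\tilde z_j|.
\end{equation}

\subsubsection{Replacement of one block}
Let $\z^i=(x_1,\dots,x_i,g_{i+1},\dots,g_N)$, and let $\z^{i,l}$ be $\z^i$ with the entries $i-l,\dots,i$ set to zero. By \eqref{lip} and $\E|x_j|^2\le CK/N\le C/K$, we have $\E w_i(\z^{i,l})^2\lesssim\E w_i(\z^i)^2$ for $l\le3$. Take $\mathcal Y=\{x_{i-2},x_{i-1},x_i,g_i\}$. Taylor's formula gives
\begin{multline}\label{taylor}
F(\z^i)-F(\z^{i-1})=\nabla F(\z^{i,1})(x_i)-\nabla F(\z^{i,0})(g_i)\\
+\nabla^2F(\z^{i,2})(x_i,x_{i-1})+\tfrac12\nabla^2F(\z^{i,2})(x_i,x_i)-\tfrac12\nabla^2F(\z^{i,2})(g_i,g_i)+\mathcal R_i .
\end{multline}
Here $|\mathcal R_i|\le C\min(\sup|\nabla^2F|,\sup|\nabla^3F|)$, with suprema over the directions in $\mathcal Y$ and over the convex hull of $\z^i,\z^{i-1},\z^{i,0},\z^{i,1},\z^{i,2}$.

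\emph{First-order terms.} The first has mean $\mathrm O(n^{-3})$, by Davydov's inequality applied conditionally on $\mathbf g$. The second has mean zero.

\emph{Second-order terms.} Up to $\mathrm O(n^{-3})$, their mean is unchanged when $x_ix_{i-1}'$, $x_ix_i'$ and $g_ig_i'$ are replaced by their expectations. This leaves the two matrices in \eqref{match}. Each has a singular value decomposition $\sum_{k\le K}s_ky_k\tilde y_k'$ with $s_k\le C/n$. By Bessel's inequality, the values of $\chi^2$ for the $K$ families $\{y_k,\tilde y_k\}$ have a sum $\lesssim K$. By \eqref{deriv}, the contribution is $\lesssim(K^2/n)\E w_i(\z^i)^2$. Note that $K^2/n\le n^{-\eps}K/N$.

\emph{Remainder.} Let $\mathcal G$ be the event that $x_{i-3},\dots,x_i,g_i$ all have norm at most $n^{-\eps}K^{-1/2}$. By \eqref{deriv} and \eqref{block}, $\E(|\mathcal R_i|1_{\mathcal G^c})\lesssim n^{-\eps}/N$. On $\mathcal G$, \eqref{deriv} and \eqref{lip} give
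\[
|\mathcal R_i|\lesssim n^{-\eps}\,w(\z^{i,3})^2\chi(\z^{i,3})^2 .
\]
Now $\chi(\z^{i,3})^2\le C\sum_{y\in\mathcal Y}y'(I_K+KP)y$, where the matrix $P\ge0$ depends only on $\z^{i,3}$ and satisfies $\Tr P\lesssim1$. Davydov's inequality lets us replace $yy'$ by its expectation, which has norm at most $C/N$. So $\E(|\mathcal R_i|1_{\mathcal G})\lesssim n^{-\eps}(K/N)\E w_i(\z^i)^2+n^{-3}$.

Summing \eqref{taylor} over $i$, we obtain
\begin{equation}\label{master}
\max_{j\le N}|\E F(\z^j)-\E F(\mathbf g)|\lesssim n^{-\eps}\Big\{1+\frac KN\sum_{i=1}^N\E w_i(\z^i)^2\Big\}.
\end{equation}

\subsubsection{End of the proof of Proposition \ref{prop}}
The test functions of type (III) allow us to bound the right-hand side of \eqref{master}. Let
\[
\mathcal M=1+K\sup\E\big|\langle a,(U_t(\z^j)-\bar U_t)b\rangle\big|^2\le1+4K,
\]
where the supremum is over unit vectors $a,b\in\HH$, $|t|\le T$ and $0\le j\le N$. Then
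\[
\E|\langle a,U_s(\z^i)\delta_j\rangle|^2\le2|\langle a,\bar U_s\delta_j\rangle|^2+8\mathcal M/K .
\]
The operator $\bar U_s$ does not depend on $i$, and $\sum_j|\langle a,\bar U_s\delta_j\rangle|^2\le CN/K$ by \eqref{frame}. Hence the expression in braces in \eqref{master} is $\lesssim\mathcal M$, for all three types.

By \eqref{frame} again, $H(\mathbf g)$ is a $CK^{-1/2}$-Lipschitz function of the standardized entries of $\mathbf g$. The Poincar\'e inequality gives $\E F(\mathbf g)\lesssim1$ for type (III). So \eqref{master} yields $\mathcal M\lesssim1+n^{-\eps}\mathcal M$, that is, $\mathcal M\lesssim1$. Consequently
\begin{equation}\label{univ}
\E F(\mathbf x)-\E F(\mathbf g)\to0\qquad\text{for types (I) and (II).}
\end{equation}

Let $c$ be the constant in (P) for $H(\mathbf g)$. Choose an even function $0\le\psi\le1$, equal to $1$ on $[-c/2,c/2]$ and supported in $[-c,c]$, such that $\psi(s)=\int\exp(\mathrm its)\varphi_1(t)dt$ with $|\varphi_1(t)|\le C\exp(-c'\sqrt{|t|})$. An indicator convolved with a rescaled bump $\exp\{-1/(1-s^2)\}1_{\{|s|<1\}}$ has these properties. Then
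\[
\psi_2(s):=\frac{1-\psi(2s)}s=\int\exp(\mathrm its)\varphi_2(t)dt,\qquad\varphi_2(t)=-\mathrm i\,\mathrm{sign}(t)\int_{|t|/2}^\infty\varphi_1(u)du .
\]
Restricting the two Fourier integrals to $[-T,T]$ causes a uniform error $\mathrm o(n^{-2})$. So \eqref{univ} applies to smooth functions of $\Tr\psi(H)$ and of $\sqrt K(\langle\one,\psi_2(H)\one\rangle-\frac14)$.

The first choice shows that $\Tr\psi(H(\mathbf x))=\op(1)$. With probability tending to one, $H(\mathbf x)$ therefore has no eigenvalue in $[-c/2,c/2]$, and $\psi_2(H)=H^{-1}$ for both $H(\mathbf x)$ and $H(\mathbf g)$. The second choice then gives (P) for $H(\mathbf x)$. By \eqref{discrete}, (P) holds for $H_Y$. \qed

\subsection{Proof of Theorem \ref{main}}

Put $K=md^2$, and let $Z_t^{(m)}$ denote the first $m$ blocks of $Z_t$.

\subsubsection{Taylor expansion of the residual products}

\begin{lemma}\label{estim}
Let $y_t(\vt)=\sum_{i\ge0}C_i(\vt)X_{t-i}$, where the $C_i$ and their first two derivatives are $\mathrm O(\varrho^i)$ uniformly near $\vt_0$. For $1\le m'\le CK$, put $W_t(\vt)=(y_{t-h}(\vt)\otimes e_t(\vt))_{h\le m'}$ and $\dot W=\E\,\partial W_t/\partial\vt'$. Then $\|\dot W\|\le C$ and
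\[
\tilde W_t(\hat\vt)=W_t+\dot W(\hat\vt-\vt_0)+\Delta_t,\qquad\|\xi_\Delta\|=\Op(K^{3/2}n^{-1/2})=\op(1).
\]
\end{lemma}
\begin{proof}
The noise $e_t$ is uncorrelated with $y_{t-h}$ and $\partial_ly_{t-h}$. So $W_t$ is centred, and block $h$ of $\dot W$ is $\E(y_{t-h}\otimes\partial e_t/\partial\vt')=\mathrm O(\varrho^h)$. Block $h$ of $\tilde W_t-W_t$, and of its first derivatives, is $\mathrm O(\varrho^{\max(t-h,0)})$ in $L^2$. We expand $\tilde W_t(\hat\vt)$ to second order, use \eqref{qmle}, and bound the contributions to $\|\xi_\Delta\|$.

In $\tilde W_t-W_t$, the blocks with $h<t$ contribute $\Op(K\sqrt{K/n})$, by the second bound in \eqref{crude}. The blocks with $h\ge t$ equal $-y_{t-h}\otimes e_t$. They are centred and occur only for $t\le m'$, so they contribute $\Op(K^{3/2}n^{-1/2})$ by \eqref{hs}.

The sequences $\partial_l\tilde W_t-\partial_lW_t$ and $\partial_lW_t-\E\partial_lW_t$ both have $\|\xi\|=\Op(K)$, by the first bound in \eqref{crude} and by \eqref{hs} respectively. They are multiplied by $\Op(n^{-1/2})$.

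Finally, the supremum near $\vt_0$ of the second derivatives of $\tilde W_t$ is $\mathrm O(\sqrt K)$ in $L^2$. By \eqref{crude}, the quadratic remainder contributes $\Op(\sqrt{K/n})$.
\end{proof}

Taking $y=e$ gives
\begin{equation}\label{Zhat}
\hat Z_t=Z_t^{(m)}+\Phi_m(\hat\vt-\vt_0)+\Delta_t,\qquad\|\xi_\Delta\|=\op(1).
\end{equation}
We also have
\begin{equation}\label{score}
\|\xi_{\hat\Upsilon}\|=\Op(\sqrt K),\qquad\|\hat\Phi_m-\Phi_m\|=\Op(\sqrt{K/n}).
\end{equation}
The first bound follows from \eqref{hs} and from Lemma \ref{estim} with $y_t=\partial_le_{t+1}$ and $m'=1$. For the second, replacing $\hat\vt$ by $\vt_0$ costs $\Op(\sqrt{K/n})$ by the mean value theorem. Removing the tildes costs $\Op(K^{3/2}/n)$. Each of the $\mathrm O(K)$ remaining entries has variance $\mathrm O(1/n)$ by Lemma \ref{cov}(a).

\subsubsection{Lower bound}
Let the rows of $\Pi$ be an orthonormal basis of the orthogonal complement of the range of $\Phi_m$. Removing the estimation effect by a linear transformation is a familiar device for fixed $m$ (see \citealp{ws}). Since $\Pi\Phi_m=0$, \eqref{Zhat} and \eqref{score} give
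\begin{equation}\label{lower}
\Pi\hat Y_t=\Pi Z_t^{(m)}+\Delta_t^\circ,\qquad\Delta_t^\circ=\Pi\Delta_t-\Pi(\hat\Phi_m-\Phi_m)\hat J^{-1}\hat\Upsilon_t,\qquad\|\xi_{\Delta^\circ}\|=\op(1).
\end{equation}
Now let $m\to\infty$. The sequence $\Pi Z^{(m)}$ is admissible, of dimension $K+\mathrm O(1)$. A bounded change of dimension moves the centre $4K^2$ by $\mathrm O(K)=\mathrm o(K^{3/2})$. By \eqref{mono} and Proposition \ref{prop},
\[
Q(\hat Y)\ge Q(\Pi\hat Y),\qquad\frac{Q(\Pi\hat Y)-4K^2}{8K^{3/2}}\dto\mathcal N(0,1).
\]

\subsubsection{Upper bound}
Put $r=d(p+q)$ and $y_t(\vt)=\varpi_\vt(L)^{-1}e_t(\vt)$. By \eqref{lambda} and the adjugate formula, $P_{l,\vt}=\varpi_\vt\lambda_{l,\vt}$ is a matrix polynomial of degree at most $r$ that vanishes at $0$. Also $\deg\varpi_\vt\le r$. The identities
\[
\tilde e_t(\vt)=\varpi_\vt(L)\tilde y_t(\vt),\qquad\partial_l\tilde e_t(\vt)=P_{l,\vt}(L)\tilde y_t(\vt)
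\]
hold exactly, because all these sequences are causal filters of $X_t1_{\{t\ge1\}}$. Define $W$ as in Lemma \ref{estim} with $m'=m+r$, and put $\hat W_t=\tilde W_t(\hat\vt)$. Both $\hat Z_t$ and $\hat\Upsilon_t$ are linear functions of $\hat W_t$, with coefficients that do not depend on $t$. By \eqref{mono},
\[
Q(\hat Y)\le Q(\hat W).
\]

Write $W_t=\A Z_t$. The map $\A'$ multiplies a polynomial of degree at most $m+r$ by $1/\varpi_{\vt_0}(z)$. This function has geometrically decreasing coefficients, and its modulus is bounded above and below on the unit circle. By Parseval's identity, $W$ is admissible.

Lemma \ref{estim} gives $\hat W_t=W_t^\circ+\mu$, where $W^\circ=W+\Delta$, $\|\xi_\Delta\|=\op(1)$ and $\mu=\dot W(\hat\vt-\vt_0)=\Op(n^{-1/2})$. To remove $\mu$, let $\Pi_1$ have orthonormal rows and kernel equal to the range of $\dot W$. By Proposition \ref{prop}, $Q(W^\circ)$ and $Q(\Pi_1W^\circ)$ both tend in law to $\mathcal N(0,1)$ after centring by $4K^2$ and division by $8K^{3/2}$. They are ordered, by \eqref{mono}. The difference of the arctangents of the two normalized variables is thus nonnegative with mean tending to zero. By tightness,
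\[
Q(W^\circ)-Q(\Pi_1W^\circ)=\op(K^{3/2}).
\]
Let $\CC=\CC(W^\circ)=\CC(\hat W)$, and let $P$ be the orthogonal projection onto the orthogonal complement of the range of $\CC^{1/2}\Pi_1'$. The last difference equals $n|P\CC^{-1/2}\bar W^\circ|^2$. Since $\Pi_1\mu=0$ and $\|\CC^{-1}\|=\Op(K)$,
\[
0\le Q(\hat W)-Q(\Pi_1W^\circ)=n\big|P\CC^{-1/2}(\bar W^\circ+\mu)\big|^2\le\op(K^{3/2})+\Op(K).
\]
So $Q(\hat W)$ has the same normal limit as the lower bound, and hence so does $\Qsn_m$. Theorem \ref{thU} and P\'olya's theorem give $d_n(m)\to0$. This proves (i).

\subsubsection{Bounded number of lags and uniformity}\label{fixed}
Let $m$ be fixed. Lemma \ref{estim} with $y_t=\partial_le_{t+1}$, together with \eqref{qmle}, gives $\hat\Upsilon_t=\Upsilon_t+J(\hat\vt-\vt_0)$ up to a sequence with $\|\xi\|=\op(1)$. By \eqref{Zhat} and \eqref{score}, the two drifts in $\hat Y_t$ cancel:
\[
\hat Y_t=Y_t+\Delta_t,\qquad Y_t=Z_t^{(m)}-\Phi_mJ^{-1}\Upsilon_t=\A Z_t,\qquad\|\xi_\Delta\|=\op(1),
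\]
where $\|\A_h\|\le C\varrho^h$. Suppose that $\A'v=0$ and put $c=J^{-1}\Phi_m'v$. The lags $h>m$ show that $\sum_lc_l\lambda_{l,\vt_0}$ is a polynomial, so $c=0$ by (R). The lags $h\le m$ then give $v=0$. Hence $\Xi=\A\Omega\A'$ is nonsingular.

We use the invariance principle of \citet{herrndorf}. It applies to centred stationary sequences with $2+\nu$ moments and $\sum_k\alpha(k)^{\nu/(2+\nu)}<\infty$, and so to $Y$ truncated at any lag $k$. By \eqref{hs}, the discarded part has $\E\|\xi\|^2\le C\varrho^{2k}$, uniformly in $n$. Letting $k\to\infty$ and using \eqref{compare}, we obtain
\[
\Big(n^{-1/2}\sum_t\hat Y_t,\ \CC(\hat Y)\Big)\dto\big(\Xi^{1/2}B_K(1),\ \Xi^{1/2}V_K\Xi^{1/2}\big).
\]
Thus $\Qsn_m\dto\U_K$, which is the conclusion of \citet{bms}. Since $\U_K$ has a continuous law, $d_n(m)\to0$.

Every sequence $m_n\le n^\kappa$ has a subsequence that is constant or tends to infinity, and $d_n(m_n)\to0$ along it in both cases. This proves (ii). \qed

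In the example of Section \ref{singular}, $\hat v'\Phi_m\to J\ne0$ in probability. So $\hat v'$ and the rows of $\Pi$ form a basis with probability tending to one, and then $Q(\hat Y)=Q(\Pi\hat Y)$. The argument above, applied to \eqref{lower}, gives the limit $\U_{4m-1}$.

\subsection{Proof of Theorem \ref{power}}

Choose $h\ge1$ with $\E\{e_{t-h}(\vt_*)\otimes e_t(\vt_*)\}\ne0$, and use the norm of $\HH$ with $K=1$. Let $\hat W_t$ be either $\hat e_{t-h}\otimes\hat e_t$ or $\partial_l\tilde e_t(\hat\vt)\otimes\hat e_t$, and let $W_t$ be its stationary version at $\vt_*$. The mean value theorem and the geometric decay of the filters give $\sum_t|\hat W_t-W_t|^2=\Op(1)$.

The proof of Lemma \ref{cov}(a) uses only the summability of the cumulants of orders two and four, so it applies to filters of $X$. By \eqref{crude} and \eqref{hs}, $\|\xi_{\hat W-\E W}\|=\Op(1)$. By \eqref{compare}, the sample mean of $\hat W$ tends in probability to $\E W_t$, and $\CC(\hat W)=\Op(1)$. Block $h$ of $\hat\Phi_m$ is $\Op(1)$, and $\sum_t\hat\Upsilon_t=0$ with probability tending to one.

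Hence some coordinate of block $h$ of $\hat Y$, which does not depend on $m\ge h$, has a sample mean with a nonzero limit and a normalizer that is $\Op(1)$. By \eqref{mono}, $n/\Qsn_m=\Op(1)$. Since $m^2=\mathrm o(n)$, we get $\Qsn_m/m^2\to\infty$ in probability. The quantiles of $\U_{md^2}$ are $\mathrm O(m^2)$ by Theorem \ref{thU}, and the result follows. \qed

\end{document}
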